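\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn2}[theorem]{Definition + Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Gd}{Gd}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\uZ}{\underline{\Z}}
\newcommand{\uC}{\underline{\C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
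\newcommand{\del}{\partial}
\newcommand{\dual}{^\vee}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\fatH}{\widehat{\mathbb{H}}}
\newcommand{\ddt}{\left.\frac{d}{dt}\right|_{t=0}}

\title{The Hexagon of Equivariant Differential Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For actions of compact Lie groups, Andreas K\"ubel and Andreas Thom refined equivariant integral cohomology by Cartan cocycles and showed that the result lies in an exact hexagon. We give a short proof of this theorem, which includes a proof of the equivariant de Rham theorem behind it. The quotient of Ezra Getzler's complex by the constants is acyclic for the actions $G\times B$, and for any other action it has a resolution by complexes of this kind. Neither a shuffle map nor a connection is needed.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

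A smooth function $u$ from a manifold to $\C/\Z$ has a geometric invariant, the closed form $du$, and a topological one, the integral class which records its winding numbers. The form vanishes exactly if $u$ is locally constant, and the class vanishes exactly if $u$ lifts to $\C$. The differential characters of Jeff Cheeger and James Simons \cite{CS} extend this picture to all degrees, and the two vanishing criteria become the diagonals of a hexagon. In the sheaf model of that theory, the hexagon is a formal consequence of the Poincar\'e lemma. We will show that little more is required when a group acts.

\subsection{The equivariant hexagon}
Let a compact Lie group $G$ act on a manifold $M$. Andreas K\"ubel and Andreas Thom \cite[Section 3.3]{KT}, improving on a definition of Kiyonori Gomi \cite{Gomi}, introduced groups $\fatH^n_G(M,\Z)$ whose curvature takes values in the Cartan complex $\Omega^*_G(M)$. Their main theorem (Theorem \ref{thm:hexagon} below) asserts that
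\begin{equation}\label{eq:hexagon}
\begin{tikzcd}[column sep=-0.3em]
&\dfrac{\Omega^{n-1}_G(M)}{(d+\iota)\Omega^{n-2}_G(M)} \arrow{dr}{a} \arrow{rr}{d+\iota}& & \Omega^{n}_G(M)_\cl\arrow{dr}&\\
H_G^{n-1}(M,\C)\arrow{ur}\arrow{dr}&&\fatH_G^n(M,\Z) \arrow{ur}{R}\arrow[two heads]{dr}{I}&&H_G^n(M,\C)\\
&H_G^{n-1}(M,\C/\Z) \arrow[hook]{ur}{j} \arrow{rr}{-\beta}&&H_G^n(M,\Z) \arrow{ur}&
\end{tikzcd}
\end{equation}
commutes and is exact along the top, the bottom and both diagonals. Here $H^*_G$ is Borel cohomology and $\beta$ is the Bockstein homomorphism.

The definition uses a sheaf version $\cC$ of a complex due to Ezra Getzler \cite{Getzler}. The difficulty is to show that the inclusion of the constants $\uC\to\cC$ induces an isomorphism in cohomology. This cannot be checked on each level of the simplicial manifold $G^\bullet\times M$: there the operator $d+\iota$ does not square to zero, and it does not differentiate along $G^p$.

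\subsection{Earlier proofs}
K\"ubel and Thom pass through the simplicial de Rham complex. They map it to Getzler's complex by a sum $\mathcal J$ over shuffles, verify in \cite{KTforms} that $\mathcal J$ is a chain map, and quote from \cite[Theorem 2.2.3]{Getzler} that it is a quasi-isomorphism.

Corbett Redden \cite[Section 2]{Redden} obtains the hexagon for a differently defined group, built from cochains on $EG\times_GM$. His deduction is brief, but it starts from the equivariant de Rham theorem: the Weil homomorphism of a universal connection is a quasi-isomorphism. This input involves a limit of finite-dimensional approximations of $EG$ with connections, the comparison theorems of Henri Cartan and, to reach the Cartan model, the Mathai--Quillen isomorphism (see \cite{Cartan,GS}).

\subsection{A proof without a comparison map}
We work with the group of K\"ubel and Thom itself, and we quote neither Getzler's theorem nor Cartan's. Let $Q(M)$ be the complex of cochains with values in $\cC$, modulo those with values in $\uC$. For $M=G\times B$ it is acyclic by Euler's formula and the Poincar\'e lemma on $B$. Now the \emph{groups} $Q^j(M)$ do not depend on the action; only the differential does. So the non-equivariant map which inserts $e\in G$ contracts the sequence
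\[0\to Q(M)\to Q(G\times M)\to Q(G^2\times M)\to\cdots.\]
All terms after $Q(M)$ are acyclic, and hence so is $Q(M)$. This argument, given in Section \ref{sec:quasi}, replaces all the constructions listed above. The other sections contain the definitions, an averaging argument and two long exact sequences.

The ingredients are classical. The manifolds $G^{q+1}\times M$ come from the model of $EG$ used by Graeme Segal \cite{Segal} and Raoul Bott \cite{Bott}. Their contraction is the simplest case of cohomological descent \cite{Deligne}, and Euler's formula is used as in Cartan's proof that the Weil algebra is acyclic. Eckhard Meinrenken \cite[Appendix C]{Meinrenken} compares the Cartan model with the simplicial one on the same manifolds, by means of a simplicial connection. Related approaches are due to Johannes Huebschmann \cite{Hueb} and, for groupoids, to Kai Behrend \cite{Behrend} and to Camilo Arias Abad and Marius Crainic \cite{AC}. The averaging and the treatment of the cone follow \cite{Gomi,HS,Bunke,KT}. Our contribution is to apply the contraction directly to $Q$, so that no comparison map has to be constructed.

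\section{Complexes for equivariant cohomology}
Manifolds are Hausdorff and second countable, and forms and polynomials are complex valued. Unless stated otherwise, $G$ is any Lie group, with Lie algebra $\g$, acting smoothly from the left on $M$.

\subsection{Two lemmas on complexes}
A \emph{weight} on a complex $A$ in non-negative degrees is a decomposition $A^j=\bigoplus_{w=0}^jA^j_w$ such that the differential does not lower $w$. The part of the differential which preserves $w$ is its \emph{leading part}.

\begin{lemma}\label{lem:weight}
A weight preserving chain map is a quasi-isomorphism if it is one for the leading parts of the differentials.
\end{lemma}
\begin{proof}
By induction and the five lemma, it is a quasi-isomorphism on the quotients $A/A_{>w}$. For $j<w$ we have $H^j(A/A_{>w})=H^j(A)$.
\end{proof}

\begin{lemma}\label{lem:contract}
Let $F$ be a contravariant functor from manifolds to abelian groups, and let $\varepsilon_i\colon G^{q+1}\to G^q$ omit $h_i$ from $(h_0,\dots,h_q)$. Then
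\[0\to F(pt)\to F(G)\to F(G^2)\to\cdots\]
with the maps $\sum_i(-1)^i\varepsilon_i^*$ is exact.
\end{lemma}
\begin{proof}
The maps $c(h_0,\dots,h_{q-1})=(e,h_0,\dots,h_{q-1})$ satisfy $\varepsilon_0c=\id$ and $\varepsilon_{i+1}c=c\,\varepsilon_i$. Thus $c^*$ is a contracting homotopy.
\end{proof}

\subsection{The Cartan complex and Getzler's sheaves}
Consider the equivariant vector bundles
\[V^k=\bigoplus_{2l+m=k}S^l(\g\dual)\otimes\Lambda^mT\dual M.\]
Their sections are polynomial maps $\omega\colon\g\to\Omega^*(M)$. Let $(\iota\omega)(X)$ and $(L\omega)(X)$ be the contraction and the Lie derivative of $\omega(X)$ along $X^\sharp_x=\ddt\exp(tX)x$, so that $(d+\iota)^2=L$. A section is invariant if $g^*\omega(\Ad(g)X)=\omega(X)$ for all $g$, and then $L\omega=0$, as one sees by taking $g=\exp(tX)$. The invariant sections form the \emph{Cartan complex} $(\Omega^*_G(M),d+\iota)$.

The simplicial manifold $G^\bullet\times M$ has the levels $G^p\times M$. Its face maps $\del_0,\dots,\del_p$ act on $(g_1,\dots,g_p,x)$ by dropping $g_1$ or by multiplying two neighbouring entries, and its degeneracy maps $\sigma_i$ insert $e$ after the $i$-th entry. Let $\cC^{p,k}$ be the sheaf of smooth sections of the pullback of $V^k$ along the projection $G^p\times M\to M$. We write a section as a family $f(g_1,\dots,g_p|X)$ of locally defined forms on $M$. The operators $d$, $\iota$ and $L$ act with $g_1,\dots,g_p$ as parameters. The maps $\del_j$ and $\sigma_i$ are covered by the maps of sheaves
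\[(\tilde\del_jf)(g_1,\dots,g_{p+1}|X)=\begin{cases}
f(g_2,\dots,g_{p+1}|X)&j=0,\\
f(g_1,\dots,g_jg_{j+1},\dots,g_{p+1}|X)&1\le j\le p,\\
g_{p+1}^*f(g_1,\dots,g_p|\Ad(g_{p+1})X)&j=p+1,
\end{cases}\]
and, for $0\le i\le p$ and $X_i=\Ad(g_{i+1}\cdots g_p)X$,
\[(\bar\iota_if)(g_1,\dots,g_p|X)=\ddt f(g_1,\dots,g_i,\exp(tX_i),g_{i+1},\dots,g_p|X).\]
Put $\bar d=\sum_j(-1)^j\tilde\del_j$ and $\bar\iota=\sum_i(-1)^i\bar\iota_i$. The operators $\bar d$, $\bar\iota$ and $d+\iota$ change $(p,k)$ by $(1,0)$, $(-1,2)$ and $(0,1)$, respectively.

\begin{remark}
These are the sheaves of \cite[Section 3.3]{KT}. There $V^k$ is pulled back along $(g_1,\dots,g_p,x)\mapsto g_1\cdots g_px$, and the action identifies the two pullbacks. In \cite[Section 2.3]{KT} the last term of $\bar d$ is printed with $\Ad(g^{-1})$. We use the convention which matches the left action and the formula for $\bar\iota$.
\end{remark}

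\subsection{Cochains}
For a sheaf $\F$ on a manifold $Y$, let $(\Gd^*(Y,\F),\delta)$ be the global sections of Godement's canonical flabby resolution. This complex computes $H^*(Y,\F)$, and it has the following standard properties (see \cite[II.4]{Godement}, \cite[Chapter II]{Bredon}).
\begin{enumerate}
\item[(G1)] Each $\Gd^r(Y,\F)$ is an exact functor of $\F$.
\item[(G2)] A continuous map $u\colon Y\to Y'$ and a map of sheaves $\varphi\colon u^{-1}\F'\to\F$ induce a chain map $\Gd^*(Y',\F')\to\Gd^*(Y,\F)$. This respects composition and is additive in $\varphi$.
\item[(G3)] If $\F$ is a sheaf of $C^\infty$-modules, then $\F(Y)\to\Gd^*(Y,\F)$ is a quasi-isomorphism.
\end{enumerate}

Let $\F$ be $\cC$, its part $\cC^{\ge n}$ with $k\geq n$, the quotient $\cC^{<n}=\cC/\cC^{\ge n}$, or a constant sheaf $\underline A$. The latter is placed in degree $k=0$; on it $\tilde\del_j$ is pullback, and $d+\iota$, $L$ and $\bar\iota_i$ are zero.

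\begin{defn2}[compare {\cite[Section 2.1]{Getzler}}]\label{def:K}
The groups
\[K^j(M,\F)=\bigoplus_{p+k+r=j}\Gd^r(G^p\times M,\F^{p,k})\]
form a complex with differential $D=\bar d+\bar\iota+(-1)^p(d+\iota)+(-1)^{p+k}\delta$.
\end{defn2}
\begin{proof}
The $\tilde\del_j$ satisfy the coface relations, and $d+\iota$ commutes with all $\tilde\del_j$ and $\bar\iota_i$. Inserting $\exp(tX_i)$ changes none of the $X_j$, since $\Ad(\exp tX)X=X$. This gives $\bar\iota_i\bar\iota_j=\bar\iota_j\bar\iota_{i+1}$ for $j\le i$. Operations at separate places commute, that is, $\bar\iota_i\tilde\del_j$ equals $\tilde\del_j\bar\iota_{i-1}$ for $j<i$ and $\tilde\del_{j-1}\bar\iota_i$ for $j>i+1$. The remaining composites on level $p$ are
\[\bar\iota_0\tilde\del_0=0,\qquad\bar\iota_i\tilde\del_i=\bar\iota_{i-1}\tilde\del_i\quad(1\le i\le p),\qquad\bar\iota_p\tilde\del_{p+1}=L,\]
where the middle equation follows from $g_i\exp(tX_i)=\exp(tX_{i-1})g_i$. In each identity both sides cover the same map of manifolds, so it holds on $\Gd^r$ by (G2). Taking alternating sums, we get $\bar d^2=\bar\iota^2=0$ and $\bar d\bar\iota+\bar\iota\bar d=-L=-(d+\iota)^2$. The other mixed terms of $D^2$ cancel by the choice of signs.
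\end{proof}

For constant coefficients, $K(M,\underline A)$ computes the cohomology of the simplicial space $G^\bullet\times M$. This is the cohomology of its realization $EG\times_GM$ (see \cite[Sections 5.2 and 6.1]{Deligne}, \cite[Chapter 5]{Dupont}). Thus, naturally in $M$ and $A$,
\[H^*(K(M,\underline A))=H^*_G(M,A).\]
This topological description is all that we use about Borel cohomology.

\subsection{Averaging}
\begin{lemma}\label{lem:average}
If $G$ is compact, the inclusion $\Omega^*_G(M)\to K(M,\cC)$ at $p=r=0$ is a quasi-isomorphism. So are the induced maps $\Omega_G^{\ge n}(M)\to K(M,\cC^{\ge n})$ and $\Omega_G^{<n}(M)\to K(M,\cC^{<n})$.
\end{lemma}
\begin{proof}
The inclusion factors as
\[\Omega^*_G(M)\to\bigoplus_{p,k}\cC^{p,k}(G^p\times M)\to K(M,\cC).\]
For the second map, apply Lemma \ref{lem:weight} with the weight $p+k$ and use (G3). For the first map use the weight $k$. Then we need that
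\begin{equation}\label{eq:average}
0\to\Omega^k_G(M)\to\cC^{0,k}(M)\xrightarrow{\bar d}\cC^{1,k}(G\times M)\xrightarrow{\bar d}\cdots
\end{equation}
is exact. At $\cC^{0,k}(M)$ this is the definition of invariance. On the levels $p\ge1$, use the Haar probability measure to define
\[(hf)(g_1,\dots,g_{p-1}|X)=\int_Gf(g,g_1,\dots,g_{p-1}|X)\,dg.\]
Then $h\tilde\del_0=\id$ and $h\tilde\del_{j+1}=\tilde\del_jh$, where the case $j=0$ uses right invariance. Hence $h\bar d+\bar dh=\id$. Both arguments treat each $k$ separately, so they also apply to the truncations.
\end{proof}

\section{The constants are quasi-isomorphic to Getzler's complex}\label{sec:quasi}

\subsection{The case of a product}
Let $M=G\times B$, where $G$ acts by left translation on the first factor. If $W^k$ is the restriction of $V^k$ to $\{e\}\times B$, the action identifies $V^k$ with $G\times W^k$. So the sheaf of sections of $W^k$ is
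\[\cW^k(U)=\Omega^k_G(G\times U),\qquad U\subset B\text{ open},\]
and $(\cW,d+\iota)$ is a complex of sheaves on $B$.

\begin{lemma}\label{lem:poincare}
The complex $\cW$ is a resolution of $\uC$.
\end{lemma}
\begin{proof}
By the Poincar\'e lemma it suffices to show that pullback $\Omega^*(U)\to\cW^*(U)$ is a quasi-isomorphism. Take the sum of the polynomial degree and the form degree as weight. The leading part is zero on $\Omega^*(U)$, and it is $\iota$ on
\[\cW^*(U)=S^*(\g\dual)\otimes\Lambda^*(\g\dual)\otimes\Omega^*(U).\]
Regard the first two factors as the polynomial differential forms on the vector space $\g$, with exterior derivative $\kappa$. Since $X^\sharp=(X,0)$ along $\{e\}\times U$, the operator $\iota$ is contraction with the Euler vector field of $\g$. Thus $\iota\kappa+\kappa\iota$ is multiplication by $l+m$ on $S^l(\g\dual)\otimes\Lambda^m(\g\dual)\otimes\Omega^*(U)$. So the cohomology of $\iota$ is the summand $\Omega^*(U)$ with $l=m=0$, and Lemma \ref{lem:weight} applies.
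\end{proof}

\begin{prop}\label{prop:product}
For $M=G\times B$, the inclusion $K(M,\uC)\to K(M,\cC)$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
A section of $\cW^k$ over $U$ is a section of $\cC^{0,k}$ over $G\times U$. By (G2) we get the commutative square
\[\begin{tikzcd}
\Gd(B,\uC)\arrow{r}\arrow{d}&\Gd(B,\cW)\arrow{d}\\
K(M,\uC)\arrow{r}&K(M,\cC),
\end{tikzcd}\]
where $\Gd(B,\cW)=\bigoplus_{k,r}\Gd^r(B,\cW^k)$ has the differential $d+\iota+(-1)^k\delta$. The vertical maps are chain maps, because $\bar d$ kills invariant sections and $\bar\iota$ vanishes on level zero. The top map is a quasi-isomorphism by Lemma \ref{lem:poincare}, (G1) and Lemma \ref{lem:weight} with the weight $r$.

For the vertical maps take the weight $k+r$. The leading part is zero in the top row and $\bar d$ in the bottom row. Identify $G^p\times M$ with $G^{p+1}\times B$ by
\[(g_1,\dots,g_p,(h,b))\mapsto(h_0,\dots,h_p,b),\qquad h_i=g_{i+1}\cdots g_ph.\]
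Then $\del_i$ omits $h_i$, and $\cC^{p,k}$ is the sheaf of sections of $G^{p+1}\times W^k$. Moreover $\tilde\del_i$ is ordinary pullback, since $G$ acts on $V^k=G\times W^k$ through the first factor only. Hence Lemma \ref{lem:contract}, for the functors
\[T\mapsto\Gd^r(T\times B,\uC)\quad\text{and}\quad T\mapsto\Gd^r(T\times B,\text{ sections of }T\times W^k),\]
says that both vertical maps are quasi-isomorphisms for the leading parts. By Lemma \ref{lem:weight} they are quasi-isomorphisms, and so is the bottom map.
\end{proof}

\subsection{Arbitrary actions}
\begin{theorem}\label{thm:quasi}
For every Lie group $G$ and every $G$-manifold $M$, the inclusion $K(M,\uC)\to K(M,\cC)$ is a quasi-isomorphism.
\end{theorem}
\begin{proof}
Put $Q(N)=K(N,\cC)/K(N,\uC)$. The groups $Q^j(N)$ are defined without reference to an action on $N$. By (G2), pullback of forms along the maps $\id_{G^p}\times u$ makes them functorial for all smooth maps $u\colon N\to N'$. Lemma \ref{lem:contract} for the functors $T\mapsto Q^j(T\times M)$ gives the exact sequence
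\[0\to Q(M)\to Q(G\times M)\to Q(G^2\times M)\to\cdots.\]
Let $G$ act diagonally on $G^{q+1}\times M$, by left translation on each copy of $G$. The projections are equivariant, so this is a sequence of chain maps. The diffeomorphism
\[(h_0,\dots,h_q,x)\mapsto\bigl(h_0,(h_0^{-1}h_1,\dots,h_0^{-1}h_q,h_0^{-1}x)\bigr)\]
identifies $G^{q+1}\times M$ with a product as in Proposition \ref{prop:product}. So $Q(G^{q+1}\times M)$ is acyclic for all $q\ge0$.

Cut the sequence into short exact sequences $0\to Z_q\to Q(G^{q+1}\times M)\to Z_{q+1}\to0$, where $Z_0=Q(M)$. For every $j\geq0$ they give
\[H^j(Q(M))\cong H^{j-1}(Z_1)\cong\dots\cong H^{-1}(Z_{j+1})=0.\qedhere\]
\end{proof}

\section{Equivariant differential cohomology}

\subsection{The definition}
Following \cite[Section 3.3]{KT}, let
\[\D_C(n)=\Cone\bigl(\uZ\oplus\cC^{\ge n}\to\cC,\ (z,\omega)\mapsto\omega-z\bigr)[-1].\]
Its sections are triples $(z,\omega,\eta)$, where the degree of $\eta\in\cC$ is raised by one. The maps $\tilde\del_j$ and $\bar\iota_i$ act on each entry, and the role of $d+\iota$ is played by
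\[(z,\omega,\eta)\mapsto\bigl(0,(d+\iota)\omega,\omega-z-(d+\iota)\eta\bigr).\]
This operator again squares to $L$, so the complex $K(M,\D_C(n))$ is defined as in \ref{def:K}. After multiplying $\eta$ by $(-1)^p$ on level $p$, it takes the form
\begin{gather*}
K^j(M,\D_C(n))=K^j(M,\uZ)\oplus K^j(M,\cC^{\ge n})\oplus K^{j-1}(M,\cC),\\
D(z,\omega,\eta)=(Dz,D\omega,\omega-z-D\eta).
\end{gather*}

\begin{defn}
The \emph{full equivariant differential cohomology} of $M$ is
\[\fatH^n_G(M,\Z)=H^n\bigl(K(M,\D_C(n))\bigr).\]
\end{defn}

K\"ubel and Thom write this definition with \v{C}ech cochains in place of Godement's. The groups are the same for the usual reason, which we recall in Section \ref{sec:cech}.

\subsection{The hexagon}
\begin{theorem}[K\"ubel--Thom]\label{thm:hexagon}
Let $G$ be a compact Lie group, $M$ a $G$-manifold and $n\ge0$. There is a commutative diagram \eqref{eq:hexagon}, natural in $M$, in which the top line, the bottom line and both diagonals are exact, $j$ is injective and $I$ is surjective.
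\end{theorem}
\begin{proof}
By Theorem \ref{thm:quasi} and Lemma \ref{lem:average}, the inclusions
\[K(M,\uC)\to K(M,\cC)\leftarrow\Omega^*_G(M)\]
identify $H^*_G(M,\C)$ with the cohomology of the Cartan complex. This defines the top line and shows that it is exact. The bottom line is the Bockstein sequence with one sign changed. The maps $I$ and $R$ are induced by the surjective chain maps which send $(z,\omega,\eta)$ to $z$ and to $\omega$.

\emph{The diagonal through $I$.} The kernel of the first projection consists of the triples $(0,\omega,\eta)$. Reducing $\eta$ maps it onto $K(M,\cC^{<n})[-1]$. This is a quasi-isomorphism, because its kernel is the shifted cone of the identity of $K(M,\cC^{\ge n})$. By Lemma \ref{lem:average}, the complex $K(M,\cC^{<n})$ has cohomology $\Omega_G^{n-1}(M)/(d+\iota)\Omega_G^{n-2}(M)$ in degree $n-1$ and none in degree $n$. So the long exact sequence contains
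\[\Omega_G^{n-1}(M)/(d+\iota)\Omega_G^{n-2}(M)\xrightarrow{a}\fatH^n_G(M,\Z)\xrightarrow{I}H^n_G(M,\Z)\to0,\]
where $a[\eta]=[0,(d+\iota)\eta,\eta]$.

\emph{The diagonal through $R$.} The kernel of the second projection consists of the triples $(z,0,\eta)$. By Theorem \ref{thm:quasi}, its cohomology does not change if we require $\eta\in K(M,\uC)$. Reducing $\eta$ maps this subcomplex onto $K(M,\underline{\C/\Z})[-1]$, and the kernel is again the cone of an isomorphism. By Lemma \ref{lem:average}, the complex $K(M,\cC^{\ge n})$ has cohomology $\Omega^n_G(M)_\cl$ in degree $n$ and none in degree $n-1$. So the long exact sequence contains
\[0\to H^{n-1}_G(M,\C/\Z)\xrightarrow{j}\fatH^n_G(M,\Z)\xrightarrow{R}\Omega^n_G(M)_\cl,\]
where $j[c]=[-Dc,0,c]$ for $c\in K^{n-1}(M,\uC)$ with $Dc\in K^n(M,\uZ)$.

\emph{Commutativity.} The formulas for $a$ and $j$ give $Ra=d+\iota$ and $Ij=-\beta$. The right square commutes, since a cocycle satisfies $\omega-z=D\eta$. For the left square, represent a class in $H^{n-1}_G(M,\C)$ by a Cartan cocycle $\eta$ and by a cocycle $c\in K^{n-1}(M,\uC)$. Then $\eta-c=D\xi$ for some $\xi\in K^{n-2}(M,\cC)$, and $(0,0,\eta)-(0,0,c)=D(0,0,-\xi)$. Hence $a[\eta]=j[c]$.

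All these maps commute with pullback along equivariant maps.
\end{proof}

\begin{remark}
Compactness was used only for the exactness of \eqref{eq:average}. By \cite[Proposition 1]{Crainic}, the differentiable cohomology of a proper Lie groupoid with values in any representation vanishes in positive degrees. For the action groupoid and the bundle $V^k$, this is the exactness of \eqref{eq:average}. So Theorem \ref{thm:hexagon} also holds for proper actions of arbitrary Lie groups.
\end{remark}

\subsection{Comparison with \texorpdfstring{\v{C}ech}{Cech} cochains}\label{sec:cech}
A \emph{simplicial cover} $\cU$ of $G^\bullet\times M$ consists of open covers $\cU^{(p)}$ of the levels, indexed by a simplicial set, such that $\del_iU_\alpha\subset U_{\del_i\alpha}$ and $\sigma_iU_\alpha\subset U_{\sigma_i\alpha}$. Replacing $\Gd^r$ in \ref{def:K} by the \v{C}ech $r$-cochains of $\cU^{(p)}$ gives a complex $\check K(\cU,\F)$. The cohomology used in \cite{KT} is the direct limit of $H^*(\check K(\cU,\F))$ under refinement.

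\begin{lemma}
For $\F=\D_C(n)$ and for the sheaves in \ref{def:K}, there is a natural isomorphism $\varinjlim_{\cU}H^*(\check K(\cU,\F))\cong H^*(K(M,\F))$.
\end{lemma}
\begin{proof}
Every open cover $(O_i)_{i\in J}$ of $G^p\times M$ is refined by some $\cU^{(p)}$. Indeed, cover the $q$-th level by the sets $U_\alpha=\bigcap_\theta(\theta^*)^{-1}O_{\alpha(\theta)}$, where $\theta$ runs through the monotone maps $[p]\to[q]$ and $\alpha$ through the $J$-valued functions of $\theta$.

\v{C}ech cochains with values in the Godement resolutions form a third complex, and we have chain maps
\[\check K(\cU,\F)\to\check K(\cU,\Gd\F)\leftarrow K(M,\F).\]
For the weight $p+k$, the leading parts involve only one sheaf $\F^{p,k}$ at a time. Flabby sheaves have no higher \v{C}ech cohomology on any open cover \cite[II.5.2]{Godement}, so the right map is a quasi-isomorphism by Lemma \ref{lem:weight}. On a paracompact space, the limit of \v{C}ech cohomology over all covers is sheaf cohomology \cite[II.5.10]{Godement}. So the left map becomes an isomorphism on the cohomology of the leading parts in the limit. Since direct limits are exact, the proof of Lemma \ref{lem:weight} gives the claim.
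\end{proof}

The maps in \eqref{eq:hexagon} are also those of \cite{KT}. They come from the same projections of the cone, and the identification of $H^*_G(M,\C)$ used there is induced by $\uC\to\cC$ as well, because $\mathcal J$ is the identity on functions.

\end{document}
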